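\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R^n\setminus\{0\}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of the sharp Liouville theorem]{A short proof of the sharp Liouville theorem for fully nonlinear Emden--Fowler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong and Sirakov determined the exponents $p>1$ for which the equation $F(D^2u)=u^p$, with $F$ uniformly elliptic and positively homogeneous, has positive supersolutions or solutions in exterior domains. We give a short proof of their theorem. Nonexistence follows from comparison with one explicit barrier, the same for critical and subcritical exponents. An entire supersolution is the minimum of two translates of a power of the fundamental solution. Solutions come from Schauder's fixed point theorem, without degree theory or a priori bounds.
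\end{abstract}

\maketitle

\section{Introduction and main results}

Whether a superlinear elliptic equation can be solved near infinity depends on how fast the solutions of its principal part decay. The standard example is the Emden--Fowler equation $-\Delta u=u^p$, $p>1$. It has positive supersolutions outside a ball of $\R^n$ exactly when $(n-2)p>n$; see Bidaut-V\'eron \cite{B}. This paper concerns its fully nonlinear version
\begin{equation}\label{eq}
F(D^2u)=u^p,\qquad p>1,
\end{equation}
in dimension $n\ge2$, understood in the viscosity sense. Throughout, $F$ is a real function on the symmetric $n\times n$ matrices with the following properties.
\begin{itemize}
\item[(H1)] There are $0<\lambda\le\Lambda$ such that $\lambda\trace N\le F(X-N)-F(X)\le\Lambda\trace N$ for all $X$ and all $N\ge0$.
\item[(H2)] $F(tX)=tF(X)$ for all $X$ and all $t\ge0$.
\end{itemize}
No convexity or symmetry is assumed. By an \emph{exterior domain} we mean a connected open subset of $\Rp$ with bounded complement.

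The role of $n-2$ is played by a number $\alpha^*(F)$, defined by the following result of Armstrong, Sirakov and Smart.

\begin{thm}[\cite{ASS}]\label{fund}
There are a unique number $\alpha^*=\alpha^*(F)>-1$ and a solution $\Phi\in C^1(\Rp)$ of $F(D^2\Phi)=0$ in $\Rp$ such that, for all $\sigma>0$ and $x\neq0$,
\[
\begin{cases}
\Phi(\sigma x)=\sigma^{-\alpha^*}\Phi(x)\ \text{ and }\ \alpha^*\Phi(x)>0 &\text{if }\alpha^*\ne0,\\
\Phi(\sigma x)=\Phi(x)-\log\sigma &\text{if }\alpha^*=0.
\end{cases}
\]
\end{thm}

The function $\Phi$ is called the \emph{fundamental solution} of $F$. A second exponent comes from the equation: \eqref{eq} is preserved by $u\mapsto\sigma^{\beta}u(\sigma\,\cdot)$, where
\[
\beta:=\frac2{p-1},\qquad\text{that is,}\qquad \beta+2=\beta p.
\]
Our purpose is to give a simple proof of the main theorem of Armstrong and Sirakov \cite[Theorem 1.4]{AS}.

\begin{thm}\label{main}
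Let $F$ satisfy {\rm(H1)} and {\rm(H2)}, and let $p>1$.
\begin{enumerate}
\item[(i)] If $\alpha^*\le\beta$, then the only nonnegative supersolution of \eqref{eq} in an exterior domain is $u\equiv0$.
\item[(ii)] If $\alpha^*>\beta$, then \eqref{eq} has a positive supersolution in $\R^n$.
\item[(iii)] If $\alpha^*>\beta$, then \eqref{eq} has a positive solution in $\Rp$.
\end{enumerate}
\end{thm}

For supersolutions in the whole space, the critical exponent had been found by Cutr\`\i\ and Leoni \cite{CL} for the Pucci operators, and by Felmer and Quaas \cite{FQ} for a class of rotationally invariant operators. Linear nondivergence operators in exterior domains were treated by Kondratiev, Liskevich and Sobol \cite{KLS}. A second proof of (i) was given by Armstrong and Sirakov in \cite{AS2}; see also their exposition \cite{AS3}. It covers many more operators and nonlinearities than are considered here.

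Both of these proofs of (i) first dispose of the case $\alpha^*<\beta$, and then need a further argument when $\alpha^*=\beta$. Ours makes no such distinction. It uses no principal eigenvalue, growth lemma, Harnack inequality or iteration over scales: once $u$ is bounded below in terms of the fundamental solution, one more application of the comparison principle finishes the proof.

We obtain (iii) in the following more precise form, which is \cite[Theorem 1.5]{AS}.

\begin{thm}\label{alt}
If $\alpha^*>\beta$, then \eqref{eq} has a bounded positive solution in $\R^n$, or a positive solution in $\Rp$ which is homogeneous of degree $-\beta$.
\end{thm}

Section \ref{prelim} lists the standard facts which, together with Theorem \ref{fund}, are all that we take from the literature. Section \ref{proofs} compares the arguments with earlier ones and gives the proofs. It also recovers the extension in \cite{AS} to right-hand sides $f(x,u)$.

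\section{Notation and standard results on viscosity solutions}\label{prelim}

We write $B_r$ for the open ball of radius $r$ about the origin, $I$ for the identity matrix, and $x\otimes y$ for the matrix with entries $\frac12(x_iy_j+x_jy_i)$. The letters $c,C$ denote positive constants which may change from line to line.

A $C^2$ function $\varphi$ \emph{touches $u$ from below} at $x$ if $\varphi\le u$ near $x$ and $\varphi(x)=u(x)$. A continuous function $u$ satisfies $F(D^2u)\ge f$ if $F(D^2\varphi(x))\ge f(x)$ whenever this happens. The inequality $F(D^2u)\le f$ is defined in the same way, by touching from above. Note that if $\varphi$ touches a differentiable function at $x$, then their gradients agree at $x$.

\begin{itemize}
\item[(P1)] \emph{Comparison} (\cite[Theorem 3.3 and Section 5.C]{CIL}). Let $\Omega$ be bounded and open, and let $u,w,f\in C(\bar\Omega)$ satisfy $F(D^2w)\le f\le F(D^2u)$ in $\Omega$. Then $\min_{\bar\Omega}(u-w)=\min_{\partial\Omega}(u-w)$.

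\item[(P2)] \emph{Strong maximum principle} (\cite[Proposition 4.9]{CC}). If $u\ge0$ and $F(D^2u)\ge0$ in a connected open set, then $u>0$ or $u\equiv0$.

\item[(P3)] \emph{Dirichlet problem} (\cite{CIL,CKLS}). If $A$ is an annulus and $f\in C(\bar A)$, then some $u\in C(\bar A)$ solves $F(D^2u)=f$ in $A$ with $u=0$ on $\partial A$.

\item[(P4)] \emph{Compactness and stability} (\cite[Propositions 4.10 and 2.9]{CC}). Let $F(D^2u_j)=f_j$ in open sets exhausting $\Omega$, with $u_j$ and $f_j$ continuous and locally uniformly bounded. Then a subsequence of $(u_j)$ converges locally uniformly in $\Omega$ to some $u$. If $f_j\to f$ locally uniformly along it, then $F(D^2u)=f$.

\item[(P5)] \emph{Schauder's theorem} (\cite[Corollary 11.2]{GT}). A continuous map of a nonempty closed convex subset of a Banach space into itself, with precompact image, has a fixed point.
\end{itemize}
Only (P1) and (P2) are needed for the nonexistence result.

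\section{Remarks and proofs}\label{proofs}

\subsection{Discussion and a more general statement}

In \cite{AS}, part (i) of Theorem \ref{main} is proved by rescaling $u$ and contradicting the finiteness of a principal eigenvalue of $F$ in an annulus. In the critical case, the lower bound $u\ge c\Phi$ must first be improved by a logarithm. In \cite{AS2,AS3}, a quantitative strong maximum principle shows that the infimum of $u/\Phi$ over dyadic annuli is bounded, and then that it increases by a fixed amount from each annulus to the next.

We work instead with the bounded function $z=(\Phi/u)^{p-1}$. To see why, take $F=-\Delta$, $n\ge3$, $p=n/(n-2)$ and a smooth radial supersolution $u$. In the variable $t=\log|x|$ one finds
\[
z''-(n-2)z'\ge p-1.
\]
This is impossible, because a bounded function on a half-line has points where $z'$ is almost zero and $z''$ is almost nonpositive. Such points are found by maximizing $z$ plus a slowly varying function, and this step needs no symmetry. The device is that of Omori \cite{O} and of Cheng and Yau \cite{CY}, who also applied it to negative powers of a solution. Division by a positive solution \cite{PW} and the use of logarithmic scales at critical exponents \cite{MP} are classical as well.

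The proof of Theorem \ref{alt} in \cite{AS} applies Krasnoselskii's theorem in a cone of homogeneous functions, which requires a priori bounds from below and from above. We keep the cone, and the blow-up in the style of Gidas and Spruck \cite{GS}, but we normalize the solution operator. This is an old idea in eigenvalue problems, going back to Birkhoff and Kellogg \cite{BK} and to Krein and Rutman \cite{KR}. Schauder's theorem then gives approximate solutions at once. The two alternatives of Theorem \ref{alt} are simply the two ways in which these can converge.

Lemmas \ref{lower} and \ref{bend} below come from \cite{AS,ASS}, and Lemma \ref{solve} is a variant of \cite[Lemma 3.8]{ASS}. Their short proofs are included.

The same barriers give the following extension, which is not used in the proof of Theorem \ref{main}.

\begin{thm}\label{general}
Let $p>1$, $\gamma<2$, $R_0>0$, and let $f(x,s)$ be positive and continuous for $|x|\ge R_0$, $s>0$. Consider the equation $F(D^2u)=f(x,u)$.
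\begin{enumerate}
\item[(i)] If $\alpha^*\le\frac{2-\gamma}{p-1}$ and $f(x,s)\ge c_0|x|^{-\gamma}s\min\{s,1\}^{p-1}$ for some $c_0>0$, then there is no positive supersolution in any exterior domain.
\item[(ii)] If $\alpha^*>\frac{2-\gamma}{p-1}$ and $f(x,s)\le C_0|x|^{-\gamma}s^p$ for $0<s<s_0$, where $C_0,s_0>0$, then there is a positive supersolution in $\{|x|>R_0\}$. If $\gamma\le0$ and $f$ is defined and obeys this bound for all $x\in\R^n$, then there is one in $\R^n$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 3.1]{AS}. The nonexistence part of that theorem assumes that $f(x,t)\ge c|x|^{-\gamma}t^p$ for $t<s_0$, and that $f(x,t)/t\le Cf(x,s)/s$ for $t<\min\{s,s_0\}$. The choice $t=\frac12\min\{s,s_0\}$ gives our hypothesis.

\subsection{Proof of the nonexistence result}\label{sec-non}

Put
\[
\Psi:=\Phi\quad\text{if }\alpha^*>0,\qquad\qquad \Psi:=1\quad\text{if }\alpha^*\le0.
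\]
Then $\Psi$ is a positive $C^1$ solution of $F(D^2\Psi)=0$ in $\Rp$, homogeneous of degree $-\max\{\alpha^*,0\}$. In particular $|D\Psi|\le C\Psi/|x|$.

\begin{lem}\label{lower}
Let $u$ be positive and continuous in $\{|x|\ge R\}$, with $F(D^2u)\ge0$ in $\{|x|>R\}$. Then $u\ge c\Psi$ in $\{|x|\ge R\}$ for some $c>0$.
\end{lem}

\begin{proof}
Let $c:=\min_{\partial B_R}u/\Psi$. For $\delta>0$, set $v:=c\Phi-\delta$ if $\alpha^*>0$, and $v:=c+\delta(\Phi-\max_{\partial B_R}\Phi)$ if $\alpha^*\le0$. In both cases $F(D^2v)=0$, $v\le u$ on $\partial B_R$, and $v<0$ for large $|x|$. Hence $v\le u$ by (P1). Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Suppose that $u\not\equiv0$ is a nonnegative supersolution in an exterior domain, and choose $R\ge1$ so that the domain contains $\{|x|\ge R\}$. By (P2) we have $u>0$, and by Lemma \ref{lower},
\[
z:=(\Psi/u)^{p-1}\qquad\text{satisfies}\qquad M:=\sup_{|x|\ge R}z<\infty.
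\]
For $0<\ep<1$, define
\[
A:=\{R<|x|<Re^{\pi/\ep}\},\qquad \theta(x):=M\sin\Big(\ep\log\frac{|x|}R\Big),\qquad k:=\max_{\bar A}\,(z+\theta).
\]
Since $\theta$ takes the value $M$ in $A$, we have $k>M$. Thus $h:=k-\theta$ satisfies $h\ge z>0$ in $\bar A$, with equality $h=z$ at some point, while $h=k>z$ on $\partial A$. In terms of the barrier
\[
w:=\Psi h^{-a},\qquad a:=\frac1{p-1},
\]
this says that
\begin{equation}\label{touch}
\min_{\bar A}\,(u-w)=0<\min_{\partial A}\,(u-w).
\end{equation}

We claim that, with $C$ independent of $\ep$ and $k$,
\begin{equation}\label{barrier}
F(D^2w)\le C\ep\,|x|^{-2}\,w/h\quad\text{in }A.
\end{equation}
Write $\eta:=h^{-a}$. Then
\[
D\eta=a\frac\eta h\,D\theta,\qquad D^2\eta=a\frac\eta h\,D^2\theta+a(a+1)\frac\eta{h^2}\,D\theta\otimes D\theta\ \ge\ a\frac\eta h\,D^2\theta,
\]
and $|D\theta|\le C\ep/|x|$, $|D^2\theta|\le C\ep/|x|^2$. If $\varphi$ touches $w$ from above at $x\in A$, then $\psi:=\varphi/\eta$ touches $\Psi$ from above at $x$. So at this point $F(D^2\psi)\le0$ and
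\[
D^2\varphi\ \ge\ \eta D^2\psi+a\frac\eta h\big(2D\theta\otimes D\Psi+\Psi D^2\theta\big)\ \ge\ \eta D^2\psi-C\ep|x|^{-2}\frac wh\,I.
\]
Now (H1) and (H2) give \eqref{barrier}.

By definition $w/h=\Psi^{1-p}w^p$, and the assumption $\alpha^*\le\beta$ gives $\Psi^{1-p}\le C|x|^2$ for $|x|\ge1$. Therefore, if $\ep$ is small,
\[
F(D^2w)\le C\ep\,w^p\le u^p\le F(D^2u)\quad\text{in }A.
\]
By (P1), this contradicts \eqref{touch}.
\end{proof}

\subsection{Proof of Theorem \ref{main}\,(ii)}

\begin{lem}\label{bend}
If $0<\beta<\alpha^*$, then $V:=\Phi^{\beta/\alpha^*}$ is homogeneous of degree $-\beta$ and satisfies $F(D^2V)\ge c|x|^{-\beta-2}$ in $\Rp$.
\end{lem}

\begin{proof}
Let $\tau:=\beta/\alpha^*\in(0,1)$. If $\varphi$ touches $V$ from below at $x$, then $\psi:=\varphi^{1/\tau}$ touches $\Phi$ from below at $x$. So at this point $F(D^2\psi)\ge0$ and
\[
F(D^2\varphi)=F\big(\tau\Phi^{\tau-1}D^2\psi-\tau(1-\tau)\Phi^{\tau-2}D\Phi\otimes D\Phi\big)\ge\lambda\tau(1-\tau)\Phi^{\tau-2}|D\Phi|^2.
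\]
Euler's identity $x\cdot D\Phi=-\alpha^*\Phi$ gives $|D\Phi|\ge\alpha^*\Phi/|x|$, and the lemma follows.
\end{proof}

Since $\beta+2=\beta p$, the lemma shows that $\delta V$ is a supersolution of \eqref{eq} in $\Rp$ for small $\delta>0$. Set $V(0):=+\infty$, fix a unit vector $e$, and let
\begin{equation}\label{two}
u(x):=\delta\min\{V(x),\,V(x-e)\}.
\end{equation}
This function is positive, bounded and continuous in $\R^n$. A function touching $u$ from below at $x$ also touches the translate which attains the minimum at $x$, and $x$ is not the pole of that translate. Hence $u$ is a supersolution of \eqref{eq} in $\R^n$.\qed

\subsection{Proof of Theorems \ref{alt} and \ref{main}\,(iii)}

Assume $\alpha^*>\beta$. Let $X$ be the Banach space of continuous functions on $\Rp$ which are homogeneous of degree $-\beta$, with the norm $\|v\|:=\max_{\partial B_1}|v|$. Put $\xi(x):=|x|^{-\beta}$.

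\begin{lem}\label{solve}
Let $f$ be positive, continuous and homogeneous of degree $-\beta-2$. Then $F(D^2u)=f$ has a smallest nonnegative solution $u=Gf$ in $\Rp$, and $Gf\in X\setminus\{0\}$. If $g$ is another such function and $f\le tg$ for some $t>0$, then $Gf\le t\,Gg$.
\end{lem}

\begin{proof}
Let $u_j$ solve the equation in $\{1/j<|x|<j\}$ with zero boundary values. By (P1), $u_j$ is nonnegative and lies below every nonnegative supersolution in $\Rp$. A multiple of $V$ is one such supersolution. By (P4), a subsequence converges to a solution $u\ge0$ which lies below every nonnegative supersolution. In particular $u\le t\,Gg$, and $u\le\sigma^\beta u(\sigma\,\cdot)$ for every $\sigma>0$. Replacing $\sigma$ by $1/\sigma$ gives the opposite inequality, so $u\in X$. Finally, $u\not\equiv0$ because $f>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Fix $0<\ep<1$. On the closed convex set $K:=\{v\in X:0\le v\le\xi\}$, define
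\[
f_v:=v^p+\ep\xi^p,\qquad Tv:=\frac{Gf_v}{\|Gf_v\|}\in K.
\]
Since $\ep\xi^p\le f_v\le2\xi^p$, Lemma \ref{solve} gives
\[
\ep N\le\|Gf_v\|\le2N,\qquad\text{where }N:=\|G(\xi^p)\|>0.
\]
Hence $T(K)$ is precompact, by (P4). If $v_j\to v$ in $K$, then $f_{v_j}/f_v\to1$ uniformly, so $Gf_{v_j}\to Gf_v$ by Lemma \ref{solve}. Thus $T$ is continuous, and by (P5) it has a fixed point $v$. This means that
\[
\|v\|=1,\qquad F(D^2v)=r^2(v^p+\ep\xi^p),\qquad\text{where }r:=\|Gf_v\|^{-1/2}\ge(2N)^{-1/2}.
\]
Choose a unit vector $e$ with $v(e)=1$. Set $y_\ep:=re$ and $u_\ep:=r^\beta v\in X$. Using $\beta+2=\beta p$, we obtain
\begin{equation}\label{approx}
F(D^2u_\ep)=u_\ep^p+\ep b_\ep^p,\qquad 0\le u_\ep\le b_\ep:=\big(|y_\ep|/|x|\big)^\beta,\qquad u_\ep(y_\ep)=1.
\end{equation}

Now let $\ep\to0$ along a sequence for which either $y_\ep$ converges or $|y_\ep|\to\infty$.

If $y_\ep\to y$, then $y\ne0$, and the functions $b_\ep$ are locally uniformly bounded in $\Rp$. By \eqref{approx} and (P4), a subsequence of $(u_\ep)$ converges to a nonnegative solution $u\in X$ of \eqref{eq} with $u(y)=1$.

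If $|y_\ep|\to\infty$, then $b_\ep(y_\ep+\cdot\,)\to1$ locally uniformly in $\R^n$. By \eqref{approx} and (P4), a subsequence of $u_\ep(y_\ep+\cdot\,)$ converges to a solution $u$ of \eqref{eq} in $\R^n$ with $0\le u\le u(0)=1$.

In both cases $u>0$, by (P2).
\end{proof}

Either solution solves \eqref{eq} in $\Rp$. This proves (iii) and completes the proof of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{general}}

(i) Suppose that $u$ is a positive supersolution, and define the bounded function $z$ as in Section \ref{sec-non}. Now $\Psi^{p-1}\ge c|x|^{\gamma-2}$ for $|x|\ge1$, so for large $|x|$,
\[
F(D^2u)\ge\frac{c_1u}{|x|^2\max\{z,|x|^{\gamma-2}\}},
\]
with $c_1>0$ depending only on $c_0$, $p$ and $\Psi$. Given $\delta>0$, enlarge $R$ so that $R^{\gamma-2}\le\delta$, and put $Z:=\max\{z,\delta\}$. Then
\[
F(D^2u)\ge g:=\frac{c_1u}{|x|^2Z}\quad\text{for }|x|>R.
\]
Define $M,A,\theta,k,h,w$ as in Section \ref{sec-non}, with $Z$ in place of $z$. We still have $w\le u$ in $\bar A$ and $w<u$ on $\partial A$. Since $h\ge Z$, \eqref{barrier} gives $F(D^2w)\le g$ for small $\ep$. By (P1) we get $w<u$, that is, $z<h$, throughout $\bar A$.

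At a point where $h=Z$ we must therefore have $h=\delta$. Hence $k-M=\min h\le\delta$, and $Z\le h\le\delta+M-\theta$ in $A$. Let $\rho:=Re^{\pi/(2\ep)}$, so that $\theta=M\cos(\ep\log(|x|/\rho))$. For small $\ep$ it follows that $Z\le2\delta$ in $\{\rho\le|x|\le3\rho\}\subset A$. Thus
\[
F(D^2u)\ge\frac{c_1}{18\delta\rho^2}\,u\quad\text{in a ball }\{|x-y|<\rho\}\text{ with }|y|=2\rho.
\]
Put $d:=\rho^2-|x-y|^2$. The Hessian of $d^2$ is $-4dI+8(x-y)\otimes(x-y)$, so in this ball
\[
F(D^2(d^2))\le(4n\Lambda+8\lambda)d-8\lambda\rho^2\le C_1\rho^{-2}d^2,\qquad C_1=C_1(n,\lambda,\Lambda).
\]
The largest multiple of $d^2$ lying below $u$ in the ball touches $u$ at an interior point. This gives $c_1\le18\delta C_1$, which is false for small $\delta$.

(ii) Apply Lemma \ref{bend} with $\beta:=(2-\gamma)/(p-1)$. Since $\beta+2=\beta p+\gamma$, we get
\[
F(D^2(\delta V))\ge c\,\delta^{1-p}|x|^{-\gamma}(\delta V)^p\quad\text{in }\Rp.
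\]
For small $\delta$ we have $c\,\delta^{1-p}\ge C_0$, and $\delta V<s_0$ in $\{|x|\ge R_0\}$. So $\delta V$ is a supersolution there.

If $\gamma\le0$, define $u$ by \eqref{two}. Where $V(x-e)\le V(x)$ we have $|x|\le C|x-e|$, and so $|x-e|^{-\gamma}\ge c|x|^{-\gamma}$. Hence $F(D^2u)\ge c\,\delta^{1-p}|x|^{-\gamma}u^p$ in $\R^n$. Since $u\le C\delta$, it is again enough to take $\delta$ small.\qed

\end{document}
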